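# Degenerating handle additions: how many and how far apart

Claude

*Autonomous unpublished manuscript*

**Abstract.** Attach a 2-handle to a genus $g\ge 2$ boundary component of a hyperbolic 3-manifold. Scharlemann and Wu proved that only finitely many basic attaching curves destroy hyperbolicity, and conjectured that any two of them meet at most 5 times. We show that the largest possible number of these curves has order exactly $g^2$. The conjecture is false: in every genus the intersection number is unbounded, and for separating curves the best universal bound is 18. All the examples are handlebody complements in $S^3$.

## 1 Background

Two questions organize the study of exceptional Dehn fillings: how many can there be, and how far apart can two of them lie? Both make sense when a meridian of a handlebody $W$ is refilled, and more generally whenever a 2-handle is attached to a boundary component of higher genus.

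First some terminology. Manifolds are compact and orientable. A 3-manifold is *simple* if it contains no essential sphere, disk, annulus or torus. Let $X$ be connected and simple, with a boundary component $F$ of genus $g\ge2$. A *curve* is an isotopy class of essential simple closed curves, and $\Delta$ denotes geometric intersection number.

Write $X[\alpha]$ for the result of attaching a 2-handle along $\alpha\subset F$, and call $\alpha$ *degenerating* if $X[\alpha]$ is not simple. Say that $\alpha^*$ *encloses* a non-separating curve $\alpha$ if it bounds a once-punctured torus containing $\alpha$. Then $X[\alpha]$ is a Dehn filling of $X[\alpha^*]$, so one degenerating $\alpha^*$ can account for infinitely many degenerating $\alpha$. A degenerating curve is *basic* if it is separating or if no degenerating curve encloses it.

Here is a partial list of what is known.

- Scharlemann and Wu [SW] prove that there are finitely many basic degenerating curves, and bound the intersection number of two separating ones.
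- Hass, Wang and Zhou [HWZ] and Lackenby [La] bound the lengths of boundary slopes and of exceptional curves in terms of $g$. The resulting counts are exponential in $g$. For separating curves, the intersection bound and Greene's theorem on curve systems [Gr] give a polynomial of high degree.
- Scharlemann [Sc] asks how two refilled meridians of a genus two handlebody must be related if both produce links that are trivial, split, composite, toroidal or annular. He and Taylor [Ta] treat cases in which a refilling is reducible or $\partial$-reducible.
- For separating curves, $\Delta=0$ if both additions are reducible (Guo [Gu]), and $\Delta\le 8$ if both are $\partial$-reducible (Lou and Zhang [LZ]). See [Gu] for related work, including that of Eudave-Muñoz and Chan-Palomo on toroidal additions.

The expected general statement was the following; see also [Ta, Section 1.1].

**Conjecture** ([SW, Conjecture 2]). *If $\alpha$ and $\beta$ are basic degenerating curves then $\Delta(\alpha,\beta)\le5$.*

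This fails even for handlebody complements in $S^3$. The next section states what is true instead.

## 2 The theorems and a first bound

**Theorem 2.1.** *For every $g\ge2$ and every $n$ there is a genus $g$ handlebody $W\subset S^3$ whose exterior $X$ is simple and has basic degenerating curves $\alpha,\beta$ with $\Delta(\alpha,\beta)>n$. Moreover $\alpha$ is a non-separating meridian of $W$, and $X[\alpha]$ is a handlebody.*

**Theorem 2.2.** *Separating degenerating curves satisfy $\Delta(\alpha,\beta)\le18$. For every $g\ge12$, equality holds for two separating meridians of a genus $g$ handlebody in $S^3$ with simple exterior.*

**Theorem 2.3.** *There is a universal constant $C$ such that $F$ carries at most $Cg^2$ basic degenerating curves. For every $g\ge6$, some genus $g$ handlebody in $S^3$ has simple exterior and at least $\lfloor g/6\rfloor^2$ separating degenerating meridians.*

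The method also applies when many meridians are filled at once, as in [La]. A compression body may be a handlebody, and has no boundary spheres.

**Theorem 2.4.** *There is a set of at most $Cg^6$ curves on $F$, with $C$ universal, such that $X\cup_F H$ is simple for every compression body $H$ with $\partial_+H=F$ in which none of them bounds a disk.*

The inequality in Theorem 2.2 comes from the parallel edge argument of Gordon and Litherland [GL], as used in [SW]. What is new there is that it cannot be improved. This section proves the inequality.

By Thurston's theorem, $X$ minus its boundary tori has a finite volume hyperbolic metric with geodesic boundary. Its universal cover $\widetilde X\subset\mathbb H^3$ is the complement of disjoint open half-spaces. Call their boundary planes *walls*, and let $\Gamma$ be the covering group. Any two walls have a common perpendicular and $\Gamma$ acts freely, so:

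**(W1)** No non-trivial element of $\Gamma$ preserves a pair of walls.

Nor does a non-trivial element preserve both a wall and a cusp.

Call a properly embedded surface $P$ *essential* if each component is incompressible, $\partial$-incompressible and has $\chi<0$. Doubling and applying the loop theorem shows that distinct boundary lines of a component of $\widetilde P$ lie on distinct walls or cusps.

**Lemma 2.5.** *Suppose $H$ is a compression body with $\partial_+H=F$ and $Y=X\cup_FH$ is not simple. Then $X$ contains a non-empty essential surface $P$, at least $-\chi(P)$ of whose boundary components lie on $F$ and bound disks in $H$.*

*Proof.* Let $S\subset Y$ be an essential sphere, disk, annulus or torus, of the first type in this list that occurs. Any surgery or boundary surgery of $S$ along a disk leaves an essential component of the same type. Put $P=S\cap X$, and let $x(P)$ be the sum of $\max(0,-\chi)$ over its components. Choose $S$ to minimize $(x(P),|S\cap F|)$ lexicographically.

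No curve of $S\cap F$ is trivial in $F$, by surgery on an innermost one. The surface $S$ is not contained in $X$, which is simple. It is not contained in $H$ either: $H$ is irreducible, and its incompressible surfaces that miss $\partial_+H$ are parallel into $\partial_-H$. So every component of $P$ meets $F$, and none is a disk. An annulus component would be parallel into $F$ and could be pushed into $H$. Hence every component has $\chi<0$.

A compression of $P$, or a $\partial$-compression toward $\partial X-F$, gives a surgery of $S$ that lowers $x(P)$. A $\partial$-compression toward $F$ gives an isotopy that lowers it. So $P$ is essential. Finally $\chi(S)\ge0$ gives $-\chi(P)\le\chi(S\cap H)$, and this is at most the number of disks in $S\cap H$. ∎

When $Y=X[\alpha]$, the curves that bound disks in $H$ are $\alpha$ and the curves enclosing it. Disjoint enclosing curves are parallel. So $\partial P$ contains $m$ copies of $\alpha$ and $m^*$ copies of one enclosing curve $\alpha^*$, with

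$$0<-\chi(P)\le m+m^*. \tag{1}$$

If $\alpha$ is separating then $m^*=0$.

**Lemma 2.6.** *If $P,Q$ are essential and their boundaries meet minimally, then $|\partial P\cap\partial Q\cap F|\le18\chi(P)\chi(Q)$.*

*Proof.* Consider the arcs of $P\cap Q$ with an end on $F$. Lifts of $\partial P$ and $\partial Q$ to a wall meet at most once, so these arcs are essential in both surfaces.

Suppose two of them, $e$ and $e'$, are parallel in both. Lift $e$ to $\widetilde P\cap\widetilde Q$. The two parallelisms give two lifts of $e'$ joining the same pair of walls, or the same wall and cusp. By (W1) and the remark after it these lifts coincide. Then a boundary line of $\widetilde P$ meets one of $\widetilde Q$ twice, a contradiction.

There are at most $-3\chi(P)$ parallelism classes in $P$ and $-3\chi(Q)$ in $Q$. So there are at most $9\chi(P)\chi(Q)$ arcs. ∎

Apply this to the surfaces given by (1) for two separating degenerating curves. The result is $\Delta(\alpha,\beta)\le18$.

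## 3 When meridians are separating – two constructions

We use a theorem of Myers [My]. A non-empty proper 1-manifold in a connected 3-manifold, meeting each boundary sphere at least twice, is homotopic rel boundary to one with simple exterior. The next lemma is a variant of his gluing lemma.

**Lemma 3.1.** *Suppose a properly embedded surface $\Phi$ divides a connected 3-manifold $X$ into a handlebody $N$ and a manifold $V$ with simple components. Put $F_0=N\cap\partial X$ and $F_1=V\cap\partial X$. Assume that every component of $\Phi$ and of $F_1$ has $\chi<0$, and that*

1. *$\Phi$ and $F_0$ are $\pi_1$-injective in $N$,*
2. *$\Phi$ is $\partial$-incompressible in $N$, and*
3. *no non-trivial covering transformation of $\widetilde N$ preserves each of two components of the preimage of $F_0$.*

*Then $X$ is simple and $\Phi$ is essential.*

*Proof.* The curves $\partial\Phi$ are essential in the incompressible surface $\partial V$. So $\Phi$ is incompressible and $\partial$-incompressible in $V$, and hence essential in $X$. An essential sphere or disk could therefore be chosen disjoint from $\Phi$, and neither side contains one.

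Let $S$ be an essential annulus or torus meeting $\Phi$ minimally. The intersections are essential in both surfaces. If there are any, a component of $S\cap V$ is an incompressible annulus or a rectangle, so it is parallel to an annulus or disk $S'\subset\partial V$. No component of $\Phi$ or $F_1$ lies in $S'$. Thus $S'\cap\Phi$ is all of $S'$, or a collar of one boundary circle, or a band joining opposite sides of the rectangle. In each case, pushing the region of parallelism across $\Phi$ reduces the intersection.

So $S$ misses $\Phi$. If $S\subset V$, it is parallel into $F_1$. If $S\subset N$, it is an annulus, and by (3) its spanning arc is homotopic into $F_0$. Either way $S$ is inessential. ∎

Here is a supply of suitable $N$. Write $S^3=X_0\cup W_0$ as a union of two balls. In $X_0$ choose disjoint *tubes* $B\times I$, where $B$ is a disk and each tube meets $\partial X_0$ in $B\times\partial I$. In the exterior of the tubes choose disjoint properly embedded disks, called *hexagons*, each meeting the annuli $\partial B\times I$ in exactly three vertical arcs. Assume that each tube contains at least two of these arcs, and that the union of the tubes and hexagons is connected.

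Thicken the hexagons and let $N$ be their union with the tubes. Call the components of $\partial X_0-N$ *regions*.

**Proposition 3.2.** *Assign a positive integer to each region. One can attach that many 1-handles to $W_0$, missing $N$ and with both feet in that region, so that the resulting handlebody $W\subset S^3$ has simple exterior.*

*Proof.* Use Myers' theorem to choose the cores of the handles in each component of $X_0-N$, so that their exterior $V$ has simple components. Every component of $F_1$ then has $\chi<0$. We check the remaining hypotheses of Lemma 3.1.

The handlebody $N$ is a union of prisms glued along rectangles. Apart from these rectangles, a tube has two faces in $F_0$ and at least two in $\Phi$. A thickened hexagon has three faces in $F_0$ and two in $\Phi$. Each component of $\Phi$ retracts to a trivalent graph, so has $\chi<0$.

The prisms of $\widetilde N$ form a tree. The four sides of a gluing rectangle lie on four different faces of each adjacent prism. Hence a component of the preimage of $F_0$ or $\Phi$ runs through a subtree, meeting each of its prisms in a single face. In particular it is simply connected, which gives (1).

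In any prism, a face of $F_0$ and a face of $\Phi$ share exactly one edge. These edges continue across every rectangle that both faces abut. Since two subtrees have connected intersection, a component over $F_0$ meets a component over $\Phi$ in at most one boundary line. This gives (2).

Two different $F_0$-faces of a thickened hexagon abut only one common rectangle. So in the subtree shared by two components over $F_0$, every hexagon has valence at most one. That subtree is finite, which gives (3). ∎

Suppose $P\subset N$ is a once-punctured torus properly embedded in $X_0$. Its boundary bounds a disk in $W_0$, and this disk separates $W$. If both sides have genus at least two, then $\partial P$ is a degenerating meridian. Indeed, the capped-off torus separates the two boundary components of $X[\partial P]$ and is parallel to neither. So it is essential, or it compresses to an essential sphere.

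**The example for Theorem 2.2.** Let $X_0=D^2\times I$, with one tube $B\times I$ about the axis. Draw three parallel west–east chords $w_ie_i$ in $B$, numbered from south to north. Place them symmetrically about the center and close to it.

The exterior of the tube is a solid torus. In its eastern sector choose a meridian disk $E$ whose boundary runs

- up $e_1\times I$, down $e_2\times I$ and up $e_3\times I$, and then
- across the top, down the outside and across the bottom of $X_0$ to its starting point.

Let $E'$ be the image of $E$ under rotation by $\pi$ about the axis. Join $E$ to $E'$ by the three rectangles $w_ie_i\times I$, and call the result $P$. Then $\chi(P)=-1$. The boundary of $P$ is one curve: it traverses the top chords in the order $1,2,3$ and then the bottom chords in the same order. Since $P$ lies in a ball, it is a once-punctured torus.

Let $Q$ be the image of $P$ under rotation by $\pi/2$. The two sets of chords form a $3\times3$ grid, so $\alpha=\partial P$ and $\beta=\partial Q$ meet in 18 points.

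Apply Proposition 3.2 to the tube and the four hexagons. Here $F_0$ is connected and $\chi(F_0)=2-12$, so there are 12 regions and any genus $g\ge12$ can be obtained. Rotation by $\pi$ exchanges the sides of each curve, so each side contains six regions. Thus $\alpha$ and $\beta$ are separating degenerating meridians. The only disks in $\partial W-(\alpha\cup\beta)$ are the eight squares of the two grids. There are no bigons, so $\Delta(\alpha,\beta)=18$. ∎

**The example for Theorem 2.3.** Cut a properly embedded once-punctured torus $P\subset X_0$ along three arcs into two hexagons $E,E'$. Put a tube about each arc. Take $n=\lfloor g/6\rfloor$ parallel copies $E_i$ of $E$ and $n$ parallel copies $E'_j$ of $E'$. There are $6(n-1)$ regions between consecutive copies, and two others. Apply Proposition 3.2 with $g$ handles in all, at least two of them in each of the last two regions.

For each pair $(i,j)$, join $E_i$ to $E_j'$ across the three tubes. This gives a copy of $P$, whose boundary is a separating degenerating meridian. Different pairs partition the 1-handles differently, and so split $H_1(\partial W)$ differently. Hence these $n^2$ curves are distinct. ∎

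## 4 When a meridian is non-separating – no bound at all

This section proves Theorem 2.1. The construction is modeled on the band that presents the square knot as a ribbon knot.

Let $H\subset S^3$ be an unknotted handlebody of genus $g-1$. By Myers' theorem it contains a knot with simple exterior $M$. Let $T\subset\partial M$ be the torus around the knot and $\alpha$ its meridian. The Farey graph has infinite diameter, and distance in it is bounded in terms of $\Delta$. So there is a curve $a\subset T$ such that

$$\text{no curve }c\subset T\text{ has both }\Delta(c,a)\le18\text{ and }\Delta(c,\alpha)\le n. \tag{2}$$

Let $b\subset\partial H$ be non-separating. Join $a$ to $b$ by an arc $\lambda\subset M$ with simple exterior. Let $N$ be a regular neighborhood of $a\cup\lambda\cup b$ in $M$. Its closed complement $V$ is homeomorphic to the exterior of $\lambda$, so is simple.

Now $N$ meets $\partial M$ in two annuli, and its frontier $\Sigma$ is a four-punctured sphere. With these annuli, $N$ is the exterior of a trivial two-string tangle. Identify it with the lower tangle of a trefoil in 2-bridge position. Push one of the upper bridges down to an arc $\kappa\subset\Sigma$, which runs from $T$ to $\partial H$.

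Let $X$ be the exterior of $\kappa$ in $M$, and $F=\partial X$. Then $X$ is the exterior of a genus $g$ handlebody in $S^3$ with meridian $\alpha$, and $X[\alpha]\cong H$. The meridian $\alpha^*$ of $\kappa$ encloses $\alpha$, and $X[\alpha^*]=M$.

The surface $Q=\Sigma\cap X$ is a pair of pants dividing $X$ into copies of $N$ and $V$. Its boundary consists of $a$, $b$ and a curve $\beta_0$ that runs twice along $\kappa$. The curve $\beta_0$ bounds the disk separating the upper bridges, so $N[\beta_0]$ is the trefoil exterior. In $H_1(F)$ we have $[\beta_0]=\pm[a]\pm[b]$.

**Claim 1.** *$X$ is simple and $Q$ is essential.*

**Proof of Claim 1.** We apply Lemma 3.1 with $\Phi=Q$. The surface $F_1$ is connected with $\chi=3-2g$, and $F_0$ is a pair of pants.

Let $x,y$ be the basis of $\pi_1N$ dual to the lower bridge disks. The arc $\kappa$ starts at the first bridge, crosses the second disk and then the first, and ends at the second bridge. After inverting $x$ or $y$ if necessary, a basis of $\pi_1F_0$ therefore maps to
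$$x,\qquad (yx)\,y\,(yx)^{-1}.$$
Following Stallings [St], represent this by the graph with vertices $0,1,2$, with $x$-edges $0\to0$ and $1\to2$, and with $y$-edges $0\to1$ and $2\to2$. The graph is immersed in the rose, so $\pi_1F_0$ injects as a proper subgroup. Using the other upper bridge shows in the same way that $\pi_1Q$ injects.

Off the diagonal, the edges of the fiber product of the graph with itself form the path $(0,1)\to(0,2)\to(1,2)$ and its mirror image. There is no cycle, so hypothesis (3) holds.

Suppose $Q$ were $\partial$-compressible in $N$. The $\partial$-compression would give one or two $\pi_1$-injective annuli, and by (3) these are homotopic rel boundary into $F_0$. Then every proper arc of $Q$ would be homotopic into $F_0$. So $\pi_1F_0$, like $\pi_1\partial N$, would map onto $\pi_1N$, a contradiction. This proves Claim 1.

**Claim 2.** *$\beta_0$ is degenerating.*

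**Proof of Claim 2.** Capping off $Q$ gives an annulus that divides $X[\beta_0]$ into $N[\beta_0]$ and $V[\beta_0]$. Its boundary curve $a$ is essential in $\partial X[\beta_0]$, since $[a]$ is not a multiple of $[\beta_0]$. If $X[\beta_0]$ were simple, the annulus would be $\partial$-parallel. Then the trefoil exterior would be either a solid torus or homeomorphic to the simple manifold $X[\beta_0]$. Both are absurd, which proves Claim 2.

**Claim 3.** *If a curve $\gamma\subset F$ crosses $\alpha^*$ and $\Delta(\gamma,a)\le18$, then $\Delta(\gamma,\alpha)>n$.*

**Proof of Claim 3.** Make all curves geodesic. An arc of $\gamma$ in the once-punctured torus $T\cap F$ is essential, and so has a slope $c$. It meets $a$ at least $\Delta(c,a)$ times and $\alpha$ at least $\Delta(c,\alpha)$ times. Now apply (2). This proves Claim 3.

By (1) and Lemma 2.6 applied to $Q$, every separating degenerating curve $\gamma$ has $\Delta(\gamma,a)\le18$. A curve other than $\alpha^*$ that encloses $\alpha$ crosses $\alpha^*$ and misses $\alpha$, so by Claim 3 it is not degenerating. Neither is $\alpha^*$. Thus $\alpha$ is basic.

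If $\beta_0$ is basic, put $\beta=\beta_0$. Otherwise let $\beta$ be a degenerating curve enclosing it. In both cases $\beta$ is basic and $\Delta(\beta,a)\le18$. Also $\beta$ crosses $\alpha^*$, because $[\beta_0]$ is not carried by either side of $\alpha^*$. Claim 3 gives $\Delta(\alpha,\beta)>n$. ∎

## 5 Counting separating curves

Call a curve $\alpha\subset F$ *$K$-small* if some non-empty essential surface $P$ has $m$ boundary components parallel to $\alpha$ and $-2\chi(P)\le Km$. By (1), separating degenerating curves are 2-small.

**Proposition 5.1.** *For $K\ge1$ there are at most $C(K)\,g^{\lfloor K\rfloor}$ $K$-small curves on $F$.*

As in [Ag], [HWZ] and [La], we start from the area of $P$. Those papers use it to bound length. Here it will show that $\alpha$ is determined by boundedly many arcs of bounded length. The main point is that these arcs gather at no more than $K$ places in $X$, with $O(g)$ choices for each place.

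### Walls and gaps

A half-space at distance $r$ fills the fraction $(1-\tanh r)/2$ of the visual sphere. The half-spaces behind the walls are disjoint, so:

**(W2)** The number of walls within $r$ of a point is at most some $\nu(r)$.

**(W3)** If a point of one wall is within $\epsilon$ of a second, its distance from every third wall is at least $\rho(\epsilon)$, where $\tanh\rho(\epsilon)=1-\tanh\epsilon$.

We also use a standard formula.

**(W4)** Along a geodesic in one wall, the distance $r(t)$ to another wall satisfies $\sinh r(t)=u\cosh(t-t_0)$ for some $u>0$ and $t_0$. So moving a distance $s$ in the first wall multiplies $\sinh r$ by at most $e^s$.

For a point $x$ of a wall let $w(x)$ be its distance from the other walls. This defines a function on $F$. Represent curves by geodesics, and call $\alpha$ *$K$-light* if $\int_\alpha w\le2\pi K$.

Fix $K\ge 1$ and $\eta\in(0,1)$. All constants below depend only on these. Choose $R\ge3$ and $1>\epsilon_0>\epsilon_1>\cdots$ with
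$$\sinh\tfrac{R-1}{2}\ge\tfrac{\pi K}{\eta},\qquad \rho(\epsilon_0)>2R,\qquad e^{R+1}\sinh\epsilon_{j+1}\le\sinh\epsilon_j.$$
Put
$$n_0=\lceil2\pi K/\epsilon_0\rceil,\qquad L=2\pi K/\epsilon_{2n_0+1},\qquad D=L+2R.$$
Call a curve *short* if its length is at most $L$.

Let $\alpha$ be $K$-light and not short, with a lift $\tilde\alpha$ in a wall $\Pi_0$. By (W4), the points of $\tilde\alpha$ within $\epsilon_0$ of a given other wall form a compact interval. By (W3), each such interval is followed by a unit segment on which $w>\epsilon_0$. So there are at most $n_0$ such intervals per period.

Given $j\le2n_0$, put $\epsilon=\epsilon_{j+1}$. Say that a wall $\Pi\ne\Pi_0$ is *close* to $\tilde\alpha$ if it comes within $\epsilon$, and let $I_\Pi\subset\tilde\alpha$ be the interval where it does so. Close walls exist because $\alpha$ is not short.

A *gap* is the segment between consecutive intervals $I_\Pi$ and $I_{\Pi'}$, or its image in $\alpha$. Its length is at most $L$. Its *type* is the $\Gamma$-orbit of $(\Pi_0,\{\Pi,\Pi'\})$. Two gaps are *far apart* if their distance in $X$ exceeds $10D$.

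**Lemma 5.2.** *Fix $k\ge1$. There are $O(g^k)$ $K$-light curves that are short or that, for some $j\le 2n_0$, have no $k+1$ gaps pairwise far apart.*

*Proof.* A closed hyperbolic surface has at most $(g-1)e^{L+6}+3g-3$ simple closed geodesics of length at most $L$ [Bu, Theorem 4.1.6 and Lemma 6.6.4]. This accounts for the short curves.

Let $Z$ be a maximal 1-separated subset of $\{w\le1\}\subset F$. By (W1) and (W2), a disk of radius $1/2$ about a lift of $z\in Z$ maps to $F$ at most $\nu(2)$-to-one. Comparing areas gives $|Z|=O(g)$. Fix a lift of each point of $Z$.

For any remaining curve $\alpha$, take a maximal family of gaps pairwise far apart, and a point of $Z$ within 1 of an end of each. This selects at most $k$ points. The ordered triple $(\Pi_0,\Pi,\Pi')$ of every gap has a translate whose walls all lie within $13D$ of one of the chosen lifts. By (W2), once the points are selected there are boundedly many possibilities for the sequence of at most $n_0$ orbits of triples.

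This sequence determines $\alpha$. Indeed, consecutive triples along $\tilde\alpha$ share two walls, so by (W1) each determines the next. After one period (W1) determines the translation along $\tilde\alpha$. ∎

### Pleated surfaces

Let $P$ be essential. Spin an ideal triangulation around its boundary and straighten it [Th, Section 8.8]. This gives $P$ a hyperbolic metric of area $-2\pi\chi(P)$, with geodesic boundary and possibly cusps. It also gives an equivariant 1-Lipschitz map $f\colon\widetilde P\to\widetilde X$ taking each boundary line isometrically to a geodesic in a wall. On each component, distinct lines go to distinct walls.

For $p$ on a boundary line let $\delta(p)$ be its distance from the other boundary lines. Then $\delta\ge w\circ f$. The inward normals of length less than $\delta/2$ are disjoint, so

$$\int_{\partial P}\sinh(\delta/2)\le-2\pi\chi(P). \tag{3}$$

Call a boundary component, or a line above it, *good* if $\delta\le R$ on it. If $P$ shows that $\alpha$ is $K$-small, then (3) has two consequences:

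- $\alpha$ is $K$-light.
- If $\alpha$ is not short, at least $(1-\eta)m$ of its $m$ copies in $\partial P$ are good. Indeed, any other copy contributes more than $\sinh\frac{R-1}2$ to (3).

### Edges and corners

Let $S$ be a finite area hyperbolic surface with compact geodesic boundary. A point $p$ on a boundary line $l$ of $\widetilde S$ gives an *edge* $\{l,l'\}$, where $l'$ is a nearest other line to $p$.

Two of the corresponding shortest segments $[p,p']$ and $[q,q']$ cannot cross, since crossing would give $d(p,q')+d(q,p')<d(p,p')+d(q,q')$. So an invariant family of edges defines a system of disjoint, essential, non-parallel arcs in $S$.

These arcs cut $S$ into *faces*, and the boundary circles they meet into *corners*. If a face $\phi$ has $c(\phi)$ corners, then

$$\sum_\phi\big(c(\phi)-2\chi(\phi)\big)=-2\chi(S), \tag{4}$$

and a disk face has $c(\phi)\ge3$. A lifted corner involves three lines: its own and the two across its edges. Say it is *located at* any point within $D$ of all three.

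**Lemma 5.3.** *If two lifted corners are equal or are consecutive around a face, any locations $p_1,p_2$ for them are within $6D$ of each other.*

*Proof.* The corners lie on the same side of an edge $\{l_1,l_2\}$. Let $\lambda$ be the geodesic joining the ends of $l_1$ and $l_2$ on that side. It separates $l_1\cup l_2$ from the third line of each corner. So each $p_i$ is within $D$ of a point of $\lambda$, and that point is within $2D$ of both $l_1$ and $l_2$.

In the upper half-plane take $\lambda=(0,\infty)$, $l_1=(1,\infty)$ and $l_2=(0,b)$ with $0<b\le1$. Then $\sinh d(iy,l_1)=1/y$ and $\sinh d(iy,l_2)=y/b\ge y$. So the two points of $\lambda$ are within $2\log\sinh 2D\le4D$ of each other. ∎

Given one or two $K$-light curves, the pigeonhole principle provides a $j\le2n_0$ for which

$$\text{any other wall within }\epsilon_j\text{ of a lift of either curve is close to that lift.} \tag{5}$$

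Here is the central estimate.

**Lemma 5.4.** *Suppose $P$ shows that each of one or two curves is $K$-small. Assume they are not short and that (5) holds. Let $\mathcal G$ be a set of their gaps such that any two within $6D$ of each other in $X$ have the same type. For a gap $G$, let $m(G)$ be the number of copies of its curve in $\partial P$. Then*
$$(1-\eta)\sum_{G\in\mathcal G}m(G)\le-2\chi(P).$$

*Proof.* Let $l$ be a good line over one of the curves, and identify it with $f(l)$. For $p\in I_\Pi$, the nearest other line is within $R$. By (W3) it is the unique line that maps into $\Pi$. Use the family of all edges obtained in this way.

We first check that no further edges end on $l$. Suppose an edge $\{l',l\}$ comes from a point $p'\in l'$. Then $f(p')$ is within $\epsilon$ of the wall of $l$, and within $R$ of $f(l)$. By (W4), $f(l)$ comes within $\epsilon_j$ of the wall of $l'$. By (5) that wall is close, so the edge also comes from a point of $l$.

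Thus the corners on a good component correspond to the gaps, and each is located at an end of its gap. Mark the corners corresponding to members of $\mathcal G$. There are at least $(1-\eta)\sum m(G)$ of them. By (4), it suffices to show that each face has at most $c(\phi)-2\chi(\phi)$ marked corners. This is clear unless $\phi$ is a disk.

**Claim.** *Every disk face has at least two unmarked corners.*

**Proof of Claim.** Otherwise lift the face. Let $\Pi_0,\Pi_1,\dots,\Pi_c=\Pi_0$ be the walls of its lines in order, with the corners at $\Pi_1,\dots,\Pi_{c-1}$ marked. By Lemma 5.3 and the hypothesis on $\mathcal G$, these corners all have the same type. So for $1\le i\le c-2$ there is a $\gamma_i\in\Gamma$ taking
$$(\Pi_i,\{\Pi_{i-1},\Pi_{i+1}\})\quad\text{to}\quad(\Pi_{i+1},\{\Pi_i,\Pi_{i+2}\}).$$
By (W1), $\gamma_i$ does not exchange $\Pi_i$ and $\Pi_{i+1}$. Hence it raises all three indices by one. Consecutive $\gamma_i$ agree on two walls, so they all equal one element $\gamma$. This element permutes the $c$ walls cyclically, and so $\gamma^c=1$ by (W1). But $\Gamma$ is torsion-free. This proves the Claim and the lemma. ∎

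**Proof of Proposition 5.1.** Put $k=\lfloor K\rfloor$ and choose $\eta$ with $(1-\eta)(k+1)>K$. Let $\alpha$ be $K$-small and not short, and choose $j$ as in (5). By Lemma 5.4, $\alpha$ has no $k+1$ gaps pairwise far apart. Now apply Lemma 5.2. ∎

**Proof of Theorem 2.4.** Take $K=16$, $\eta=1/2$ and $j=0$. By Lemma 5.2, there are $O(g^6)$ curves that are 16-light and either are short or have at most six gaps. We show that one of them bounds a disk in $H$ whenever $X\cup_FH$ is not simple.

Let $P$ be given by Lemma 2.5, with $p\ge-\chi(P)$ boundary components bounding disks in $H$. By (3), at least $7p/8$ of these have $\int\sinh(\delta/2)\le16\pi$. They are 16-light, and each is short or good.

Suppose none is short and all have at least seven gaps. As in the proof of Lemma 5.4, each then meets at least seven ends of edges. This gives at least $49p/8$ ends. But an arc system has at most $-6\chi(P)\le6p$ ends. ∎

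## 6 When curves are non-separating – the rest of the count

For non-separating $\alpha$ the surface in (1) may have two kinds of boundary, and when $m=m^*$ Proposition 5.1 gives only $O(g^4)$. The remedy is that $\alpha$ and $\alpha^*$ bound a pair of pants $\Omega\subset F$, which lies on both sides of $\alpha$. It has area only $2\pi$, and this forces gaps to repeat.

**Lemma 6.1.** *Suppose $\alpha$ and $\alpha^*$ are $K$-light, are not short and satisfy (5). Let $\gamma$ be either curve, and fix a side of $\gamma$ on which $\Omega$ lies. Among any three gaps of $\gamma$ that are pairwise far apart, one has a companion on that side. This is a different gap of $\alpha$ or $\alpha^*$, of the same type, lying within $D$ of it.*

*Proof.* Let $p$ be an end of a lifted gap on $\tilde\gamma\subset\Pi_0$. By (W1) and (W3), every non-trivial element of $\Gamma$ preserving $\Pi_0$ moves $p$ more than $2R-1\ge5$. So the disk of radius 2 about $p$ embeds in $F$. Half of it has area $\pi(\cosh2-1)>2\pi$. Hence another boundary line of $\widetilde\Omega$, on the chosen side, passes within 2 of $p$.

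Take the family of edges in $\Omega$ given by the six ends of the three gaps. Suppose the two ends of a gap give different edges. A line joined to $\tilde\gamma$ by an edge between these two lies within $L+4$ of the first end. This is because its segment has length at most 2, and must meet the gap or one of the two segments at its ends. So there is a corner located at that end.

If this happened for all three gaps, Lemma 5.3 would give three distinct corners, no two consecutive. A disk face contains at most $\lfloor c/2\rfloor\le c-2$ of them. Then (4) would give $3\le-2\chi(\Omega)=2$.

So for one gap $[p,p']$, lying between $I_\Pi$ and $I_{\Pi'}$, a single line $l'\ne\tilde\gamma$ has points $q,q'$ within 2 of $p,p'$. By (W4) and (5), both $\Pi$ and $\Pi'$ are close to $l'$.

By convexity, $[q,q']$ lies within 2 of $[p,p']$. A wall close to $l'$ between $\Pi$ and $\Pi'$ would therefore come within $\epsilon_j$ of $[p,p']$. By (5) it would be close to $\tilde\gamma$, between $\Pi$ and $\Pi'$, which is impossible.

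Thus $l'$ has a gap with the same three walls. That gap meets $[q,q']$, so it lies within $L+2$ of $[p,p']$. By (W1), the two gaps have different images in $F$. ∎

**Proof of the upper bound in Theorem 2.3.** We first find a set $\mathcal C$ of $O(g^2)$ curves such that every degenerating curve belongs to $\mathcal C$ or is enclosed by a member of it. Put into $\mathcal C$ all $\frac52$-small curves, and all curves counted by Lemma 5.2 for $K=10$, $\eta=1/20$ and $k=2$.

Let $\alpha$ be degenerating, with $P,m,m^*$ as in (1).

**Case 1.** $m^*\le m/4$ or $m\le m^*/4$.

Then $\alpha$ or $\alpha^*$ is $\frac52$-small, and so belongs to $\mathcal C$.

**Case 2.** $m/4<m^*<4m$.

Then $P$ shows that both curves are 10-small. Suppose neither belongs to $\mathcal C$. Choose $j$ as in (5). Each curve has three gaps pairwise far apart.

If $m^*\le4m/3$, let $\mathcal G$ consist of three such gaps of $\alpha$ together with a companion on each side. The five gaps are distinct. Those arising from different original gaps are too distant to coincide. Those arising from the same one have lifts on different lines with the same three walls, so (W1) applies. Hence
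$$\sum_{G\in\mathcal G} m(G)\ge3m+2\min(m,m^*)\ge\tfrac{15}{7}(m+m^*).$$
If $m^*>4m/3$, let $\mathcal G$ consist of three such gaps of $\alpha^*$ and one companion. Then
$$\sum_{G\in\mathcal G} m(G)\ge3m^*+m\ge\tfrac{15}{7}(m+m^*).$$
In both cases, members of $\mathcal G$ within $6D$ of each other arise from the same original gap, and so have the same type. Lemma 5.4 and (1) give $\frac{19}{20}\cdot\frac{15}{7}\le2$, which is false. So $\mathcal C$ has the required property.

Finally, suppose $\alpha$ is basic and is enclosed by $\alpha^*\in\mathcal C$. Then $X[\alpha^*]$ is simple, and $X[\alpha]$ is a non-simple Dehn filling of it on one of at most two tori. Two such slopes on a torus have intersection number at most 8 (see [Go]), so their number is universally bounded. Hence there are $O(g^2)$ basic degenerating curves. ∎

Two questions are not settled here. The first is the best bound in Theorem 2.2 when $g<12$. The second is whether separating curves that both give $\partial$-reducible manifolds must be disjoint, as Qiu and Zhang conjecture (see [Gu]). The separating examples above are built from tori and do not address it.
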